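\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator*{\vlim}{v-lim}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bY}{\mathbf{Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\noindent
{\LARGE\bf A short proof of the vanishing of entropy production for ergodic
means of equilibrium states in pAQFT\par}

\bigskip

\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\small {\bf Abstract}.
We consider the non-equilibrium steady state obtained by averaging an
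interacting KMS state of a massive scalar field over the free time evolution.
Drago, Faldino and Pinamonti proved that its entropy production per unit volume
vanishes to all orders in perturbation theory. We give a short proof which
starts from the perturbation series with a spatial cutoff and quotes no
estimate. Its main step is a one-line inequality, obtained by moving the
vertices of a graph to equidistant imaginary times. This inequality gives both
the adiabatic limit and the bound for large times. Wave front sets, clustering
theorems, the infinite volume state and the exchange of adiabatic limits are not
needed.\par}

\section{Introduction}

Fredenhagen and Lindner \cite{FL,Lindner} carried Araki's perturbation theory of
KMS states \cite{Araki} over to perturbative algebraic quantum field theory
(pAQFT). To an interaction $V^h$ with spatial cutoff $h$ they associate an
element $K^h$ of the free algebra, which acts as a perturbation of the
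Hamiltonian, and an equilibrium state $\omega^{\beta,V^h}$. Drago, Faldino and
Pinamonti showed in \cite{DFP1} that, once the cutoff is removed, the mean of
this state over the free evolution $\alpha_t$ is a non-equilibrium steady state
$\omega^+_V$. In \cite{DFP2} they adapted the entropy production of
\cite{OHI,JP} to this setting. Their theorem \cite[Theorem 4.4]{DFP2} states
that, for any two interactions $V_1$ and $V_3$, the entropy production per unit
volume of $\omega^+_{V_1}$ relative to $V_3$ is zero:
\[
e_{V_3}(\omega^+_{V_1})=0 .
\]

The reason is that $\omega^{\beta,V_1^h}(\alpha_tK_3^h)$, divided by the volume,
has a limit for $h\to1$ which is bounded in $t$ at each order. In \cite{DFP2}
this is deduced from four earlier arguments: the construction of the infinite
volume state \cite[Theorem 3]{FL}, the proof of the clustering theorem
\cite[Theorem 4]{FL}, the proof of the existence of $\omega^+_V$
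\cite[Theorem 5.1]{DFP1}, and an exchange of limits modelled on \cite{FL} and on
\cite[Lemma C.1]{DHP}. The analytic difficulty lies in the convergence of the
momentum integrals when imaginary times come together. It is resolved in
\cite{FL} by rearranging the vertices with the KMS condition, so that the lines
of negative frequency are damped, and by a wave front set argument for the other
lines. Later extensions of that construction also rely on microlocal arguments,
see \cite{BFP,Galanda}. We know of no other proof of the theorem.

\bigskip

In this paper we replace this chain of results by one observation. The thermal
weight of a graph with $n+1$ vertices is $e^{-D}$, where $D$ is an
\emph{affine} function of the imaginary times. Up to sign, its slopes are the
energies $f_j$ transferred at the vertices. At equidistant imaginary times every
line is damped. Comparing an arbitrary configuration with the equidistant one,
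we get
\[
\frac{\beta}{n+1}\sum_{\text{lines }\ell}w_\ell\;\le\;D+\beta\sum_j|f_j| ,
\]
where $w_\ell>0$ is the energy of the line $\ell$. The weight decays in $D$, and
each vertex decays rapidly in $f_j$ because the interaction is switched on
smoothly. Hence the integrand of the graph is a Schwartz function, uniformly in
all parameters, and the theorem follows by Fourier inversion.

The other ingredients are known. The momentum space form of the graph expansion
is that of \cite{FL}. The fact that real time enters it only through a phase is
the idea of \cite{DFP1,DFP2}, and the entropy balance \eqref{eq:balance} comes
from \cite{JP,DFP2}. The use of smearing in time to control energy transfer goes
back at least to Borchers \cite{Borchers}.

\bigskip

The rest of this introduction fixes the setting and lists the structural facts
we use. Section \ref{sec:connected} contains the estimate, Section
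\ref{sec:adiabatic} the adiabatic limit and Section \ref{sec:entropy} the
theorem. After some concluding comments, an appendix explains how the van Hove
limit has to be read. The appendix is not used in the proof.

\subsection{Brief review of pAQFT}

We consider a real scalar field of mass $m>0$ on Minkowski space $\mathbb{R}^4$
and write $px=-p^0x^0+\bp\cdot\bx$. Observables are functionals of the field
configuration $\phi$, see \cite{BDF}. They are multiplied with a product
$\star$, and the free evolution is
$(\alpha_tA)(\phi)=A(\phi(\cdot+t,\cdot))$. The interactions are
\begin{equation}\label{eq:V}
V^h=\lambda\int\chi(x^0)h(\bx)\,\mathcal{L}_I(x)\,dx ,
\qquad h\in C_c^\infty(\mathbb{R}^3).
\end{equation}
Here $\chi$ is a fixed smooth function, equal to $0$ at early times and to $1$
from some negative time on. The Lagrangian $\mathcal{L}_I$ is a real polynomial
with constant coefficients in $\phi$ and its derivatives.\footnote{A
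non-polynomial $\mathcal{L}_I$ is treated by expanding in $\hbar$ as well. Each
coefficient of an expectation value then involves finitely many Taylor
coefficients of $\mathcal{L}_I$ at $\phi=0$, so this case is contained in the
polynomial one.} All limits and bounds are meant coefficient by coefficient in
$\lambda$.

Let $R_V$ be the Bogoliubov map, which sends a local functional to the
corresponding interacting field. Let $\dot V^h$ be \eqref{eq:V} with $\dot\chi$
in place of $\chi$, and put
\[
K^h:=R_{V^h}(\dot V^h)=O(\lambda).
\]
The only property of $R_V$ we need is the causal Wick expansion of retarded
products, see \cite{EG} and \cite[(2.26), (2.36)]{DF}. It says that each
coefficient of $K^h$ is a finite sum of terms
\begin{equation}\label{eq:vertex}
A^h=\int dx\,\dot\chi(x^0)h(\bx)\,
\Big\langle r(z),\,B_0(x)\prod_{a=1}^{\nu}(\chi h)(x+z_a)\,B_a(x+z_a)\Big\rangle .
\end{equation}
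The $B_a$ are monomials in $\phi$ and its derivatives. The distribution
$r\in\mathcal{D}'(\mathbb{R}^{4\nu})$ does not depend on $x$, $\chi$ or $h$, and
it is supported where $z_a^0\le-|\bz_a|$ for all $a$. We call a family
$h\mapsto A^h$ of this form a {\bf vertex}.

\subsubsection{KMS states}

Fix $0<\beta<\infty$ and let $w=\sqrt{\bp^2+m^2}$. The free KMS state
$\omega^\beta$ is the quasi-free state with two-point function
\begin{equation}\label{eq:2pt}
\int d\bp\;b(\bp)\Big(e^{ip(x-y)}\big|_{p^0=w}
+e^{-\beta w}\,e^{ip(x-y)}\big|_{p^0=-w}\Big),
\qquad
b(\bp):=\frac{(2\pi)^{-3}}{2w\,(1-e^{-\beta w})}.
\end{equation}
As in \cite{DFP2}, the product $\star$ is the one defined by \eqref{eq:2pt}, so
that $\omega^\beta(A)=A(0)$. This choice does not affect the form of
\eqref{eq:vertex}, because \eqref{eq:2pt} differs from the vacuum two-point
function by a smooth function of $x-y$.

For compactly supported $h$, the interacting evolution and the interacting KMS
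state satisfy \cite{FL}
\begin{gather}
\frac{d}{dt}\alpha^{V^h}_t(A)\Big|_{t=0}
=\frac{d}{dt}\alpha_t(A)\Big|_{t=0}+i[K^h,A]_\star ,
\qquad
\omega^{\beta,V^h}\circ\alpha_t^{V^h}=\omega^{\beta,V^h},
\label{eq:invariance}\\
\omega^{\beta,V^h}(A)=\omega^\beta(A)+\sum_{n\ge1}(-1)^n\int_{\beta S_n}du\;
\omega^{\beta,c}\big(A\otimes\alpha_{iu_1}K^h\otimes\dots\otimes\alpha_{iu_n}K^h\big).
\label{eq:araki}
\end{gather}
Here $\beta S_n=\{0<u_1<\dots<u_n<\beta\}$, and $\omega^{\beta,c}$ denotes the
connected functions of $\omega^\beta$, continued analytically in the times.

\subsection{Van Hove limits}

A {\bf van Hove sequence} consists of smooth functions $h_N$ with
\begin{equation}\label{eq:vanhove}
0\le h_N\le1,\qquad h_N(\bx)=1\ \text{ for }|\bx|<N,\qquad
h_N(\bx)=0\ \text{ for }|\bx|>N+1,
\end{equation}
whose derivatives of each order are bounded uniformly in $N$. We write
$\vlim_{h\to1}$ for a limit which exists, and is the same, along all such
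sequences. The volume is $I(h):=\int h\,d\bx$.

\medskip\noindent{\bf Remark}
The bound on the derivatives is not written in \cite{DFP2}. Nothing is lost by
making it explicit. If a limit exists along all sequences satisfying
\eqref{eq:vanhove}, it equals ours. So Theorem \ref{th:main} gives
$e_{V_3}(\omega^+_{V_1})=0$ also in that reading, whenever the quantity is
defined. Appendix \ref{ap:vanhove} shows that without the bound it need not be
defined.

\section{Connected functions in pAQFT}\label{sec:connected}

We first estimate a single vertex. For a functional $A$ and
$p=(p_1,\dots,p_l)\in\mathbb{R}^{4l}$, let
\[
\widehat A(p):=A^{(l)}(0)\big[e^{ip_1\cdot},\dots,e^{ip_l\cdot}\big],
\qquad (f,\bq):=p_1+\dots+p_l .
\]
Thus $f$ is the energy transfer, and $\alpha_t$ multiplies $\widehat A(p)$ by
$e^{-itf}$. We write $h_\bx:=h(\cdot+\bx)$. Throughout, $\mathcal{B}$ is a set
of smooth functions on $\mathbb{R}^3$ such that
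$\sup_{k\in\mathcal{B}}\|\partial^\gamma k\|_\infty<\infty$ for every
multi-index $\gamma$.

\begin{proposition}\label{pr:vertex}
For every vertex $A$ and every $l$ we have
\begin{equation}\label{eq:density}
\widehat{A^h}(p)=\int d\bx\;h(\bx)\,e^{i\bq\cdot\bx}\,H^{h_\bx}(p),
\end{equation}
where $H^k$ is defined for all smooth $k$ and depends only on the restriction of
$k$ to a fixed ball $|\bz|<\rho$. Moreover, there is a number $d$ such that, for
all $\gamma$ and $M$,
\begin{equation}\label{eq:vertex-bound}
|\partial_p^\gamma H^k(p)|\le C_{\gamma,M}\,(1+|p|)^{d}\,(1+|f|)^{-M},
\qquad k\in\mathcal{B}.
\end{equation}
\end{proposition}

\begin{proof}
Applied to $B_0(x)\prod_aB_a(x+z_a)$, the map $A\mapsto\widehat A(p)$ gives
$e^{-ifx^0+i\bq\cdot\bx}E(p,z)$, where $E$ is a finite sum of polynomials in $p$
times products of plane waves $e^{ip_jz_a}$. So \eqref{eq:density} holds with
\[
H^k(p):=\int d\tau\;e^{-if\tau}\,\dot\chi(\tau)\,
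\Big\langle r(z),\,E(p,z)\prod_{a}\chi(\tau+z_a^0)\,k(\bz_a)\Big\rangle .
\]
Let $\supp\dot\chi$ lie in an interval of length $\rho_0$ and take
$\rho>\rho_0$. If $\tau\in\supp\dot\chi$ and $\tau+z_a^0\in\supp\chi$, then
$z_a^0\ge-\rho_0$. On the support of $r$ this forces
$|\bz_a|\le|z_a^0|\le\rho_0$. We may therefore replace $r$ by a fixed
distribution with compact support in the region where all $|\bz_a|<\rho$. This
proves the first claim.

That distribution has finite order. Let $d$ be its order plus the largest degree
of the polynomials in $E$. Derivatives in $\tau$ act only on $\chi$, and
derivatives in $p$ do not raise the degree. Hence the bracket and each of its
derivatives in $(\tau,p)$ are $O((1+|p|)^d)$, uniformly in
$\tau\in\supp\dot\chi$ and $k\in\mathcal{B}$. Integrating by parts $M$ times in
$\tau$ gives \eqref{eq:vertex-bound}.
\end{proof}

By Wick's theorem, a connected function with $n+1\ge2$ entries is a finite sum
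over connected graphs on $\{0,\dots,n\}$. Each line $\ell$ joins two points
$\ell'<\ell''$ and stands for one of the two terms in \eqref{eq:2pt}. It thus
carries a momentum $p_\ell=(\sigma_\ell w_\ell,\bp_\ell)$, and we regard the
signs $\sigma_\ell=\pm1$ as part of the graph $G$. Let $\bP=(\bp_\ell)_\ell$.
Let $P_j$ be the list of the momenta at the point $j$, namely $p_\ell$ if
$\ell'=j$ and $-p_\ell$ if $\ell''=j$, and let $(f_j,\bq_j)$ be their sum. Then
\begin{equation}\label{eq:wick}
\omega^{\beta,c}\Big(\alpha_tA_0\otimes\bigotimes_{j=1}^n\alpha_{iu_j}A_j\Big)
=\sum_Gc_G\int d\bP\;e^{-itf_0}\,e^{-D(u)}\prod_\ell b(\bp_\ell)
\prod_{j=0}^n\widehat{A_j}(P_j),
\end{equation}
where the $c_G$ are combinatorial constants and, with $u_0:=0$,
\begin{equation}\label{eq:D}
D(u):=\beta\sum_{\sigma_\ell=-1}w_\ell-\sum_{j=1}^nu_jf_j
=\sum_\ell\delta_\ell\,w_\ell ,
\qquad
\delta_\ell:=\begin{cases}
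u_{\ell''}-u_{\ell'}, & \sigma_\ell=1,\\
\beta-(u_{\ell''}-u_{\ell'}), & \sigma_\ell=-1 .
\end{cases}
\end{equation}
For $u\in\beta S_n$ we have $0<\delta_\ell<\beta$. So the integrals in
\eqref{eq:wick} converge absolutely and do give the analytic continuation. The
next proposition provides bounds which survive when some $\delta_\ell$ tend to
zero.

\begin{proposition}\label{pr:schwartz}
Fix a graph $G$ and vertices $A_0,\dots,A_n$, with functions $H_j^k$ as in
Proposition \ref{pr:vertex}. The functions
\[
\Psi_u^{k_0,\dots,k_n}(\bP):=e^{-D(u)}\prod_\ell b(\bp_\ell)
\prod_{j=0}^nH_j^{k_j}(P_j),
\qquad u\in\beta S_n,\quad k_j\in\mathcal{B},
\]
form a bounded subset of the Schwartz space.
\end{proposition}

\begin{proof}
At the equidistant times $u_j^*=j\beta/(n+1)$, every $\delta_\ell$ is at least
$\beta/(n+1)$. Since $|u_j-u_j^*|\le\beta$, the two expressions for $D$ in
\eqref{eq:D} give
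\begin{equation}\label{eq:key}
\frac{\beta}{n+1}\sum_\ell w_\ell\;\le\;D(u^*)\;\le\;D(u)+\beta\sum_{j=1}^n|f_j| .
\end{equation}
As $m>0$, the function $b$ is bounded, and so are all derivatives of positive
order of $b$ and of $w$. We also have $e^{-D}\le C_M(1+D)^{-M}$, because
$D\ge0$. The Leibniz rule and \eqref{eq:vertex-bound} therefore yield
\[
|\partial_\bP^\gamma\Psi_u^{k_0,\dots,k_n}(\bP)|
\le C_{\gamma,M}\,(1+|\bP|)^{d'}\Big(1+D(u)+\sum_{j=1}^n|f_j|\Big)^{-M},
\]
where $d'$ does not depend on $M$, and $C_{\gamma,M}$ does not depend on $u$ or
the $k_j$. By \eqref{eq:key} and $|\bP|\le\sum_\ell w_\ell$, the right hand side
is at most a constant times $(1+|\bP|)^{d'-M}$.
\end{proof}

\section{Adiabatic limits}\label{sec:adiabatic}

We now remove the cutoff, in all its occurrences at once.

\begin{proposition}\label{pr:limit}
Let $A_0,\dots,A_n$ be vertices, $n\ge1$. For every $t\in\mathbb{R}$, the limit
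\[
\vlim_{h\to1}\frac1{I(h)}\,
\omega^{\beta,c}\Big(\alpha_tA^h_0\otimes\bigotimes_{j=1}^n\alpha_{iu_j}A^h_j\Big)
\]
exists, uniformly in $u\in\beta S_n$. It is bounded by a constant independent of
$t$ and $u$.
\end{proposition}

\begin{proof}
Fix $t$, a graph $G$ in \eqref{eq:wick} and a van Hove sequence. Let
$\mathcal{B}$ consist of the constant $1$ and of all translates of the $h_N$,
and choose one $\rho$ for all the vertices.

Put $\bQ=(\bq_1,\dots,\bq_n)$, and let $\bL$ collect the spatial momenta of the
lines outside a spanning tree of $G$ rooted at $0$. The momenta of the tree are
recovered from $(\bQ,\bL)$ one at a time, starting from the leaves. So
$(\bQ,\bL)$ are linear coordinates and $d\bP=d\bQ\,d\bL$. For
$\bY=(\by_1,\dots,\by_n)$ define
\begin{equation}\label{eq:W}
W^{k_0,\dots,k_n}(\bY):=\int d\bQ\;e^{i\bQ\cdot\bY}
\int d\bL\;e^{-itf_0}\,\Psi_u^{k_0,\dots,k_n}.
\end{equation}
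All derivatives of $e^{-itf_0}$ are bounded. By Proposition \ref{pr:schwartz},
the functions $W$ are thus the Fourier transforms of a bounded family of
Schwartz functions, and
\begin{equation}\label{eq:decay}
|W^{k_0,\dots,k_n}(\bY)|\le C_t\,(1+|\bY|)^{-3n-1},
\qquad u\in\beta S_n,\quad k_j\in\mathcal{B}.
\end{equation}
Insert \eqref{eq:density} in \eqref{eq:wick}, with the vertex $0$ at $\bx$ and
the vertex $j$ at $\bx+\by_j$. Since $\bq_0+\dots+\bq_n=0$, the integral
belonging to $G$ becomes
\[
\int d\bx\;h(\bx)\,J(h_\bx),
\qquad
J(k):=\int d\bY\;k(\by_1)\cdots k(\by_n)\,
W^{k,k_{\by_1},\dots,k_{\by_n}}(\bY).
\]
Let $h=h_N$. If $|\bx|<N-\sqrt N-\rho$, the integrands of $J(h_\bx)$ and $J(1)$
coincide for $|\bY|<\sqrt N$, so \eqref{eq:decay} gives
$J(h_\bx)=J(1)+O(N^{-1/2})$. The other points of $\supp h$ fill a volume
$O(N^{5/2})$, on which $J(h_\bx)$ is bounded by \eqref{eq:decay}. Since
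$I(h_N)\ge N^3$, we obtain
\[
\vlim_{h\to1}\frac1{I(h)}\int d\bx\;h(\bx)\,J(h_\bx)=J(1)
=(2\pi)^{3n}\int d\bL\;e^{-itf_0}\,\Psi_u^{1,\dots,1}\Big|_{\bQ=0},
\]
uniformly in $u$. The last equality is Fourier inversion in \eqref{eq:W}. As
$|e^{-itf_0}|=1$, Proposition \ref{pr:schwartz} bounds the last integral
independently of $t$ and $u$.
\end{proof}

\section{Entropy production}\label{sec:entropy}

We keep the definition, and the labels of the interactions, used in \cite{DFP2}.

\begin{definition}
Let $V_1^h,V_3^h$ be interactions of the form \eqref{eq:V}, with generators
$K_1^h,K_3^h$. The {\bf entropy production per unit volume} of $\omega^+_{V_1}$
relative to $V_3$ is
\begin{equation}\label{eq:def}
e_{V_3}(\omega^+_{V_1}):=\lim_{t\to\infty}\,\vlim_{h\to1}\,
\frac{1}{t\,I(h)}\int_0^tds\;\omega^{\beta,V_1^h}\big(\alpha_s(\beta\Phi_s)\big),
\qquad
\Phi_s:=-i[\alpha_{-s}K_1^h,K_3^h]_\star .
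\end{equation}
\end{definition}

\begin{theorem}\label{th:main}
For any two interactions $V_1,V_3$ and every $t>0$, the van Hove limit in
\eqref{eq:def} exists. Each of its coefficients in $\lambda$ is $O(1/t)$. In
particular,
\[
e_{V_3}(\omega^+_{V_1})=0 .
\]
\end{theorem}

\begin{proof}
Equation \eqref{eq:invariance}, for $V=V_1$ and $A=\alpha_sK_3^h$, gives
\begin{equation}\label{eq:balance}
\frac{d}{ds}\,\omega^{\beta,V_1^h}(\alpha_sK_3^h)
=-i\,\omega^{\beta,V_1^h}\big([K_1^h,\alpha_sK_3^h]_\star\big)
=\omega^{\beta,V_1^h}(\alpha_s\Phi_s).
\end{equation}
The integral in \eqref{eq:def} is therefore
$\beta\,\omega^{\beta,V_1^h}(\alpha_tK_3^h-K_3^h)$. By \eqref{eq:araki} and the
invariance of $\omega^\beta$ under $\alpha_t$, it equals
\begin{equation}\label{eq:series}
\beta\sum_{n\ge1}(-1)^n\int_{\beta S_n}du\;
\omega^{\beta,c}\Big((\alpha_tK_3^h-K_3^h)\otimes
\bigotimes_{j=1}^n\alpha_{iu_j}K_1^h\Big).
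\end{equation}
At a given order in $\lambda$, only finitely many $n$ and finitely many vertices
occur. By Proposition \ref{pr:limit}, each coefficient of \eqref{eq:series},
divided by $I(h)$, has a van Hove limit which is bounded in $t$. Dividing by $t$
concludes the proof.
\end{proof}

\section{Conclusion}

The vanishing of the entropy production follows from two elementary facts. A
smoothly switched vertex decays rapidly in the energy it transfers, and the
exponent of the thermal weight is affine in the imaginary times. Inequality
\eqref{eq:key} combines them. It treats both signs of the frequency and the
whole simplex at once. The resulting bounds are uniform in the cutoff, so they
also control the boundary terms. They are weaker than the exponential clustering
of general observables proved in \cite{FL}, which the theorem turns out not to
require.

\appendix

\section{Cutoffs with unbounded derivatives}\label{ap:vanhove}

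We show that \eqref{eq:vanhove} alone does not ensure the existence of the inner
limit in \eqref{eq:def}. Take $V_1=V_3$ with $\mathcal{L}_I=\phi^4$. The
retarded products are fixed only up to finite renormalizations
\cite[Section 4]{DF}. One of them is the field strength renormalization, which
adds $c\lambda^2\int\partial_\mu(\chi h\phi)\,\partial^\mu(\chi h\phi)\,dx$ to
$V^h$, with $c\in\mathbb{R}$. Up to a constant, it changes $K^h$ by
$c\lambda^2X^h+O(\lambda^3)$, where
\[
X^h=2\int\partial_\mu(\dot\chi h\phi)\,\partial^\mu(\chi h\phi)\,dx .
\]
Each factor $c$ comes with a factor $\lambda^2$. So the coefficient of
$\lambda^4$ in \eqref{eq:series} is a quadratic polynomial in $c$, with leading
coefficient
\begin{align*}
\Gamma_t(h)&=\beta\int_0^\beta du\;
\omega^{\beta,c}\big((X^h-\alpha_tX^h)\otimes\alpha_{iu}X^h\big)\\
&=\frac\beta2\sum_{\sigma_1,\sigma_2}\int_0^\beta du\int d\bP\;
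b(\bp_1)b(\bp_2)\,e^{-D(u)}\,(1-\cos tf_0)\,
\big|\widehat{X^h}(p_1,p_2)\big|^2 .
\end{align*}
Here we used \eqref{eq:wick} and symmetrized under $p_\ell\mapsto-p_\ell$,
$u\mapsto\beta-u$. The integrand is non-negative.

Fix $N$ and a function $h$ satisfying \eqref{eq:vanhove}. Choose a real test
function $a\neq0$ with $0\le h\pm a\le1$. Then
$h^\kappa:=h+a\cos(\kappa x^1)$ also satisfies \eqref{eq:vanhove}. As
$\kappa\to\infty$, the term with $|\nabla h^\kappa|^2$ dominates, and pointwise
in the momenta
\[
\kappa^{-2}\,\widehat{X^{h^\kappa}}(p_1,p_2)\longrightarrow
2\int\dot\chi(x^0)\chi(x^0)\,a(\bx)^2\,e^{i(p_1+p_2)x}\,dx .
\]
The limit is a product of two non-zero entire functions, one of $f_0$ and one of
$\bq_0$. For $\sigma_1=\sigma_2=1$ it is thus non-zero for almost every $\bP$.
By Fatou's lemma, $\Gamma_t(h^\kappa)\to\infty$ for every $t\neq0$.

We can therefore choose functions $h_N$ satisfying \eqref{eq:vanhove} with
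$\Gamma_t(h_N)\ge N^4$ for $t=1,\dots,N$. Then
$\Gamma_t(h_N)/I(h_N)\to\infty$ for every positive integer $t$. If a sequence of
quadratic polynomials converges at three points, its leading coefficients
converge. Hence, for all but at most two values of $c$, the inner limit in
\eqref{eq:def} along this sequence fails to exist for arbitrarily large $t$.

\begin{thebibliography}{99}

\bibitem{Araki}
H.~Araki, \emph{Relative Hamiltonian for faithful normal states of a von Neumann
algebra}, Publ. RIMS Kyoto Univ. {\bf 9} (1973) 165.

\bibitem{Borchers}
H.-J.~Borchers, \emph{Field operators as $C^\infty$ functions in spacelike
directions}, Nuovo Cimento {\bf 33} (1964) 1600.

\bibitem{BDF}
R.~Brunetti, M.~D\"utsch, K.~Fredenhagen, \emph{Perturbative algebraic quantum
field theory and the renormalization groups}, Adv. Theor. Math. Phys. {\bf 13}
(2009) 1541.

\bibitem{BFP}
R.~Brunetti, K.~Fredenhagen, N.~Pinamonti, \emph{Algebraic approach to
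Bose--Einstein condensation in relativistic quantum field theory. Spontaneous
symmetry breaking and the Goldstone theorem}, arXiv:1911.01829.

\bibitem{DFP1}
N.~Drago, F.~Faldino, N.~Pinamonti, \emph{On the stability of KMS states in
perturbative algebraic quantum field theories}, Commun. Math. Phys. {\bf 357}
(2018) 267, arXiv:1609.01124.

\bibitem{DFP2}
N.~Drago, F.~Faldino, N.~Pinamonti, \emph{Relative entropy and entropy
production for equilibrium states in pAQFT}, Ann. Henri Poincar\'e {\bf 19}
(2018) 3289. We follow the numbering of arXiv:1710.09747.

\bibitem{DHP}
N.~Drago, T.-P.~Hack, N.~Pinamonti, \emph{The generalised principle of
perturbative agreement and the thermal mass}, Ann. Henri Poincar\'e {\bf 18}
(2017) 807, arXiv:1502.02705.

\bibitem{DF}
M.~D\"utsch, K.~Fredenhagen, \emph{Causal perturbation theory in terms of
retarded products, and a proof of the Action Ward Identity}, Rev. Math. Phys.
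{\bf 16} (2004) 1291. We follow the numbering of arXiv:hep-th/0403213.

\bibitem{EG}
H.~Epstein, V.~Glaser, \emph{The role of locality in perturbation theory},
Ann. Inst. H. Poincar\'e A {\bf 19} (1973) 211.

\bibitem{FL}
K.~Fredenhagen, F.~Lindner, \emph{Construction of KMS states in perturbative QFT
and renormalized Hamiltonian dynamics}, Commun. Math. Phys. {\bf 332} (2014)
895, arXiv:1306.6519.

\bibitem{Galanda}
S.~Galanda, \emph{Perturbative construction of equilibrium states for
interacting fermionic field theories}, arXiv:2404.06249.

\bibitem{JP}
V.~Jak\v{s}i\'c, C.-A.~Pillet, \emph{On entropy production in quantum
statistical mechanics}, Commun. Math. Phys. {\bf 217} (2001) 285.

\bibitem{Lindner}
F.~Lindner, \emph{Perturbative algebraic quantum field theory at finite
temperature}, PhD thesis, Universit\"at Hamburg (2013), DESY-THESIS-2013-029.

\bibitem{OHI}
I.~Ojima, H.~Hasegawa, M.~Ichiyanagi, \emph{Entropy production and its
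positivity in nonlinear response theory of quantum dynamical systems},
J. Stat. Phys. {\bf 50} (1988) 633.

\end{thebibliography}

\end{document}
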